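# Linearly stable bound states of solitary waves for the nonlinear Schrödinger equation with third- and fourth-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the conservative Kerr nonlinear Schrödinger equation with third-order and negative fourth-order dispersion. Its solitary waves are known to form bound states, but stability analyses and collision studies have found these to be unstable or short-lived. We prove that it supports exact, linearly stable bound states of any number of pulses. They exist at every velocity other than that of Kruglov and Harvey's exact solution, provided the wavenumber is large enough. They also exist close to that velocity for every wavenumber at which the Kruglov–Harvey family has oscillating tails. For widely spaced, equidistant pulses we obtain the stability window in closed form, and we show that a perturbation of size $\varrho$ remains of that size over distances of order $1/\varrho$. The proofs require no spectral hypotheses and no simulations.

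## I. Introduction

Two neighboring solitons of the standard nonlinear Schrödinger equation (NSE) attract or repel each other depending on their relative phase [1]. Higher orders of dispersion alter both the pulses and the forces between them. For negative fourth-order dispersion (4OD), Karlsson and Höök found an exact $\mathrm{sech}^2$-shaped solitary wave (SW) [2], which is orbitally stable [3]. Kruglov and Harvey (KH) extended it to include third-order dispersion (3OD), in which case it moves with a specific velocity $v_{\rm KH}$ [4]. Melchert and Demircan then constructed numerically a family of SWs with this velocity, parameterized by the wavenumber [5]. In collisions they observed two-pulse bound states, all of which broke up after a few oscillations.

Above a threshold wavenumber the SWs have oscillating tails [6,7], which can lock pulses at fixed separations [8]. Many stationary bound states of this kind are known [9–11], but their stability analysis has given negative results. Buryak and Akhmediev found all their bound states to be unstable [9]. Parker and Aceves proved that widely separated, real-valued multi-pulses are unstable, under spectral hypotheses on the single pulse [11]. Deng *et al.* considered bound pure-quartic solitons with further phase differences and again found instability [12]. Stable bound states have recently been obtained by changing the model, using either fractional dispersion [13] or driving and loss [14].

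After 3OD is removed by a frequency shift, the states of Refs. [9–12] all correspond to the velocity $v_{\rm KH}$. The equation is not Galilean invariant, so SWs with other velocities are different objects [15,16].

Here we show that a change of velocity produces linearly stable bound states in the unmodified model. An oscillating tail consists of two exponentials, which decay at the same rate when $v=v_{\rm KH}$. A small velocity offset splits the two rates, and over a large pulse separation this has an effect of order one. It couples the separation of two pulses to their relative phase, and in a certain range this coupling removes the instability.

Section II introduces the model and the notion of stability. Section III A treats a single SW, Sect. III B constructs the bound states, and Sect. III C determines their stability. Section IV contains our conclusions.

## II. Model and methods

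*Propagation model.* We study the lossless equation of Refs. [4,5],

$$
i\partial_z\psi=\frac{\beta_2}{2}\partial_\tau^2\psi+i\frac{\beta_3}{6}\partial_\tau^3\psi-\frac{\beta_4}{24}\partial_\tau^4\psi-\gamma|\psi|^2\psi, \tag{1}
$$

with $\beta_4<0$ and $\gamma>0$. Expanding $\beta(\Omega)=\sum_{j=2}^4\beta_j\Omega^j/j!$ about $\delta=-\beta_3/\beta_4$ removes the cubic term:

$$
\beta(\delta+\Omega)=\beta(\delta)+\frac{\Omega}{v_{\rm KH}}+\frac{\beta_2'}{2}\Omega^2+\frac{\beta_4}{24}\Omega^4,
$$

$$
\frac1{v_{\rm KH}}=\frac{\beta_3(\beta_3^2-3\beta_2\beta_4)}{3\beta_4^2},\qquad \beta_2'=\beta_2-\frac{\beta_3^2}{2\beta_4}.
$$

Let $\kappa_0=\beta(\delta)-\delta/v_{\rm KH}$. For a wavenumber $\kappa>\kappa_0$ and an inverse velocity $1/v$, we put $K=\kappa-\kappa_0$, $\tau_0=[|\beta_4|/(24K)]^{1/4}$, and

$$
\psi=\sqrt{K/\gamma}\;w(t,x)\,e^{i\kappa z-i\delta(\tau-z/v_{\rm KH})},\qquad t=Kz,\qquad x=\frac{\tau-z/v}{\tau_0}.
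$$

Equation (1) then becomes

$$
i\partial_tw=A_cw-|w|^2w,\qquad A_c=\partial_x^4-b\,\partial_x^2+ic\,\partial_x+1, \tag{2}
$$

$$
b=-\beta_2'\sqrt{\frac{6}{|\beta_4|K}},\qquad c=\frac{v^{-1}-v_{\rm KH}^{-1}}{K\tau_0}. \tag{3}
$$

With the convention $\hat w(\xi)=\int e^{-i\xi x}w\,dx$, the symbol of $A_c$ is $m_c(\xi)=\xi^4+b\xi^2-c\xi+1$. We abbreviate $A=A_0$ and $m=m_0$.

The family of Ref. [5] has $c=0$, and the KH solution has $b=5/2$. If $2\beta_2\beta_4\ge\beta_3^2$, the range $0\le b<2$ of oscillating tails corresponds to

$$
\kappa>\kappa_{\rm osc}=\kappa_0+\frac{3\beta_2'^2}{2|\beta_4|}.
$$

For the parameters of Ref. [5], these formulas give $\kappa_0\approx0.112\ \mathrm{km^{-1}}$ and $\kappa_{\rm osc}\approx1.260\ \mathrm{km^{-1}}$, the two thresholds reported there.

*Notion of stability.* We regard complex functions as pairs of real functions, with $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dx$. The symbol $J$ denotes multiplication by $-i$, and $\|\cdot\|$ is the norm of $H^2(\mathbb R)$. Equation (2) reads $\partial_tw=JS'(w)$, with the conserved action

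$$
S(w)=\tfrac12\langle A_cw,w\rangle-\tfrac14\int|w|^4dx .
$$

Let $U$ be a stationary solution and $L=S''(U)$. The linearized equation is $\partial_th=JLh$, and $U'$ and $iU$ are its symmetry modes. We call $U$ *linearly stable* if there is a constant $C$ such that

$$
\operatorname{dist}\big(e^{tJL}h,\ \operatorname{span}\{U',iU\}\big)\le C\|h\|\qquad\text{for all }t\in\mathbb R,\ h\in H^2. \tag{4}
$$

Every linear perturbation then stays bounded, apart from a common drift in position and phase. In particular, the spectrum of $JL$ is purely imaginary.

*Method.* We derive an interaction potential of the type introduced in Ref. [8] by a Lyapunov–Schmidt reduction. The small eigenvalues are reduced to a matrix problem, as was done for real multi-pulses in Ref. [11]. The rest of the spectrum is controlled by counting directions of negative energy. This idea comes from Hamiltonian–Krein index theory [17] and was applied to two-pulse solutions of the fifth-order Korteweg–de Vries equation in Ref. [18].

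## III. Results

By an $N$-pulse bound state we mean an exact stationary solution of Eq. (2) that is close in $H^2$ to a sum of $N$ well separated SWs. Two states are called distinct if they are not related by a translation and a phase rotation.

**Theorem.** *Let $\beta_4<0$, $\gamma>0$ and $N\ge2$.*

*(a) Let $\beta_2,\beta_3$ be arbitrary and fix $v^{-1}\neq v_{\rm KH}^{-1}$. There is $k>0$ such that, for all sufficiently large $\kappa$, Eq. (1) has at least $k\kappa^{3/4}$ distinct linearly stable $N$-pulse bound states with wavenumber $\kappa$ and velocity $v$.*

*(b) Let $2\beta_2\beta_4\ge\beta_3^2$ and fix any $\kappa>\kappa_{\rm osc}$. There is $k>0$ such that, for all sufficiently small $\Delta=|v^{-1}-v_{\rm KH}^{-1}|>0$, there are at least $k/\Delta$ such states.*

*For each of these states $U$ there is a constant $C$ such that, whenever $\varrho=\|w(0)-U\|$ is small enough, the solution of the nonlinear Eq. (2) satisfies*

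$$
\inf_{y,\theta}\|w(t)-e^{i\theta}U(\cdot-y)\|\le C\varrho\qquad\text{for }|t|\le \frac1{C\varrho}. \tag{5}
$$

The proof occupies the next three subsections.

### A. Properties of a single SW

For a real solution of $Au=u^3$, the Hessian of $S$ acts as $L_+=A-3u^2$ on real parts and as $L_-=A-u^2$ on imaginary parts. We define

$$
D_1=\langle L_-^{-1}u',u'\rangle,\qquad D_2=-\langle L_+^{-1}u,u\rangle .
$$

The numbers $D_1$ and $-D_2$ are the effective masses of the position and the phase of the pulse. The signs $D_1,D_2>0$ are among the hypotheses of Ref. [11]. We also need to compare the two numbers, because the stability window found below closes if $D_1=D_2$.

**Proposition 1.** *For $0\le b<2$, the equation $Au=u^3$ has a real, even, exponentially decaying solution with the following properties.*

*(i) The kernel of $S''(u)$ is spanned by $u'$ and $iu$, and $S''(u)$ is coercive in $H^2$ on the orthogonal complement of $u^3$, $u'$ and $iu$.*

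*(ii) $0<D_1<D_2$.*

*Choice of the profile.* The quotient $\langle Aw,w\rangle/\|w\|_{L^4}^2$ attains its infimum on real $H^2$ [19]. Since $m$ increases with $|\xi|$, the quotient does not increase when $\hat w$ is replaced by the symmetric decreasing rearrangement of $|\hat w|$ [20]. Hence there is a real, even minimizer $u$ for which $\hat u\ge0$ is nonincreasing in $|\xi|$. We normalize it so that $Au=u^3$. It is smooth, and it decays exponentially because the origin is a hyperbolic equilibrium of this differential equation.

Let $M_j=\int(\partial_x^ju)^2dx$ and $P=\int u^4dx=M_0+bM_1+M_2$. The minimum of the quotient is $\sqrt P$. The function $u_*=2u+xu'$ satisfies

$$
L_+u_*=-4u+2bu''. \tag{6}
$$

Pairing Eq. (6) with $u$ and using $L_+u=-2u^3$ gives

$$
8M_0+4bM_1=7P,\qquad M_0=3bM_1+7M_2. \tag{7}
$$

With $r=bM_1/P$, we have $M_0=(7/8-r/2)P$ and $M_2=(1/8-r/2)P$. Thus $0\le r<1/4$.

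The operator $B=A^{-1}u^2$ is compact, positive and self-adjoint for the scalar product $\langle A\cdot,\cdot\rangle$. It satisfies $Bu=u$ and $Bu'=u'/3$. The second variation of the quotient gives $3\int u^2w^2dx\le\langle Aw,w\rangle$ for real $w$ with $\langle Au,w\rangle=0$. Hence $B\le1/3$ on the complement of $u$.

*Odd perturbations.* Put $\rho=u^2$. On odd functions, $B$ is unitarily equivalent to the integral operator on $\xi,\xi'>0$ with kernel

$$
\frac{\hat\rho(\xi-\xi')-\hat\rho(\xi+\xi')}{2\pi\sqrt{m(\xi)m(\xi')}}.
$$

The function $\hat\rho=\hat u*\hat u/2\pi$ is nonincreasing in $|\xi|$, real analytic and nonconstant. It is therefore strictly decreasing in $|\xi|$, and the kernel is positive. The eigenfunction $\xi\sqrt m\,\hat u$, which corresponds to $u'$, is nonnegative. By the Perron–Frobenius theorem, its eigenvalue $1/3$ is simple on odd functions.

*Even perturbations.* Let $G$ be the Green function of $A$, and let $\tilde b=b+2\in[2,4]$. Elementary integration gives

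$$
G(0)=\frac1{2\tilde b^{1/2}},\qquad \int G^2dx=\frac{\tilde b+1}{4\tilde b^{3/2}}.
$$

By the Cauchy–Schwarz inequality, the trace of $B$ on even functions obeys

$$
\frac12\int u^2\,[G(0)+G(2x)]\,dx\le\Big(\frac78-\frac r2\Big)\frac{P}{4\tilde b^{1/2}}+\frac12\left[\frac{P(\tilde b+1)}{8\tilde b^{3/2}}\right]^{1/2}. \tag{8}
$$

The trial function $e^{-x^2/8}$ shows that $P\le\sqrt{8\pi}\,[(51+8\tilde b)/64]^2$. We insert this bound in Eq. (8).

For fixed $r$, the resulting expression is convex in $\ln\tilde b$, because a sum of powers of $\tilde b$ with positive coefficients is log-convex in $\ln\tilde b$. It is at most $1.28-0.48r$ at $\tilde b=2$, and at most $1.329-0.52r$ at $\tilde b=4$. The trace is therefore at most $1.33-r/2$. Subtracting the eigenvalue $1$, we obtain

$$
1-3B\ge0.01+\tfrac32r \tag{9}
$$

on the even part of the complement of $u$.

Now $L_+=A(1-3B)$ and $L_-=A(1-B)$, so the kernels are as claimed. Both forms are strictly positive under the constraints in (i). They differ from $A$ by compact forms and are therefore coercive there. This proves (i).

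*Comparison of the two masses.* Since $B\le1/3$ on odd functions,

$$
0<D_1\le\tfrac32\langle A^{-1}u',u'\rangle .
$$

Equation (6), together with $\langle u_*,u\rangle=3M_0/2$ and $\langle u_*,u''\rangle=-5M_1/2$, gives

$$
16D_2=6M_0-5bM_1-4b^2\langle L_+^{-1}u'',u''\rangle .
$$

Let $\eta=b/(b+2)\le1/2$. From $m\ge(b+2)\xi^2$ we get $b^2\langle A^{-1}u'',u''\rangle\le\eta\,bM_1=\eta rP$. By Eqs. (9) and (7),

$$
4b^2\langle L_+^{-1}u'',u''\rangle\le\tfrac83\eta P\le\tfrac{64}{21}\eta M_0+bM_1 .
$$

Combining these relations with $6bM_1=2M_0-14M_2$ yields

$$
16(D_2-D_1)\ge\frac1{2\pi}\int\hat u^2\left[4-\frac{64}{21}\eta+14\xi^4-\frac{24\xi^2}{m(\xi)}\right]d\xi. \tag{10}
$$

The function $\hat u^2$ is a positive superposition of indicator functions of intervals $[-\ell,\ell]$. It thus suffices to show that the bracket has a positive mean over $[0,\ell]$ for every $\ell>0$. On this interval $1/m(\xi)\le1-[m(\xi)-1]/m(\ell)$, and moreover $m(\ell)\ge2\ell^2/(1-\eta)$. Hence

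$$
\frac1\ell\int_0^\ell\frac{\xi^2}{m}\,d\xi\le\frac{2\ell^2}{15}+\frac{\ell^2/5+2\ell^6/35}{m(\ell)}\le\frac{2\ell^2}{15}+(1-\eta)\Big(\frac1{10}+\frac{\ell^4}{35}\Big).
$$

For $0\le\eta\le1/2$, the mean of the bracket is therefore at least $1.27-3.2\,\ell^2+2.11\,\ell^4$. This is positive because $3.2^2<4\cdot1.27\cdot2.11$, which proves (ii). ∎

*Moving SWs.* Fix $b_0\in[0,2)$. The stationary equation preserves the class of functions with $w(-x)=\overline{w(x)}$, and by (i) its linearization at $u$ is invertible on this class. The implicit function theorem gives solutions $u_c$ of $A_cu_c=|u_c|^2u_c$, depending smoothly on $(b,c)$ near $(b_0,0)$. Their Fourier transforms are real.

At $c=0$ these solutions are real and even, and properties (i) and (ii) persist by continuity. From now on, $b$ lies in a small neighborhood of $b_0$, which includes negative values if $b_0=0$. All estimates are uniform in this neighborhood.

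### B. Bound states of moving SWs

*Interaction of the tails.* Put

$$
a=\tfrac12\sqrt{2+b},\qquad p=\tfrac12\sqrt{2-b},
$$

so that $a^2+p^2=1$. The zeros of $m$ in the upper half plane are $\pm p+ia$. Differentiating $m_c(\xi)=0$ at $c=0$ gives $\partial_c\xi=1/(4\xi^2+2b)$. The corresponding zeros of $m_c$ are therefore

$$
\xi_\pm=\pm p+i\Big(a\mp\frac{c}{8ap}\Big)+O(c^2). \tag{11}
$$

Let $F=|u_c|^2u_c$ and $a_c=\min\operatorname{Im}\xi_\pm$. The stable manifold theorem gives uniform decay of $u_c$ at the rate $3a/4$. Since the Green function of $A_c$ is $O(e^{-a_c|x|})$, the identity $u_c=A_c^{-1}F$ improves this to

$$
|\partial_x^ju_c(x)|\le C_je^{-a_c|x|}. \tag{12}
$$

In particular, $\hat F$ is analytic and bounded for $|\operatorname{Im}\xi|\le2a$.

For pulses $u_j=e^{i\theta_j}u_c(x-y_j)$, Plancherel's identity gives

$$
\langle A_cu_j,u_k\rangle=\operatorname{Re}\big[e^{-i(\theta_k-\theta_j)}I(y_k-y_j)\big],\qquad I(d)=\frac1{2\pi}\int\frac{\hat F(\xi)^2}{m_c(\xi)}e^{i\xi d}d\xi .
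$$

Shifting the contour to $\operatorname{Im}\xi=2a$, we find for $d>0$ that

$$
I(d)=\sum_\pm\Gamma_\pm e^{i\xi_\pm d}+O(e^{-2ad}),\qquad\Gamma_\pm=\frac{i\hat F(\xi_\pm)^2}{m_c'(\xi_\pm)}. \tag{13}
$$

This expansion may be differentiated twice with respect to $d$.

At $c=0$ we have $\Gamma_-=\overline{\Gamma_+}$, and we write $\Gamma_\pm=\Gamma e^{\pm i\alpha}$ with $\Gamma\ge0$ and $|\alpha|\le\pi$. In fact $\Gamma>0$. Otherwise the same contour shift would show that $u$ and its derivatives are $O(e^{-2ax})$ as $x\to\infty$. But $u$ solves the linear equation $Aw=u^2w$, whose limiting exponents are simple and have real parts $\pm a$. As $u^2$ is integrable, Gronwall's inequality forbids a nonzero solution to decay faster than $e^{-ax}$.

*Equilibria of one bond.* We parameterize the bound states by a number $T\ge0$. Define $\vartheta\in(-\pi/2,0)$ and $\sigma\ge0$ by

$$
\tan(\vartheta-i\sigma)=-\frac{a+iT}{p},\qquad\text{which implies}\qquad\tanh2\sigma=\frac{2pT}{1+T^2}. \tag{14}
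$$

For a large integer $n$, we choose the separation and the velocity as

$$
d=d_n(T)=\frac{\vartheta-\alpha+n\pi}{p},\qquad c=c_n(T)=\frac{8ap\,\sigma}{d}, \tag{15}
$$

and we put $\varepsilon=e^{-ad}$. Below, $T$ ranges over a compact set $\mathcal T\subset[0,\infty)\setminus\{1\}$, and $o(1)$ refers to $n\to\infty$, uniformly in $T$ and $b$.

Because $cd$ is bounded, we have $e^{-a_cd}=O(\varepsilon)$ and $c^2d\to0$. Equations (11) and (13) give, in $C^2$ for $|\ell|\le1$,

$$
I(d+\ell)=\varepsilon\,[f(\ell)+o(1)],\qquad f(\ell)=2\Gamma(-1)^ne^{-a\ell}\cos(p\ell+\vartheta-i\sigma). \tag{16}
$$

By Eq. (14), $f(0)\ne0$ and $f'(0)=iTf(0)$. In addition, $f''+2af'+f=0$. The bond potential

$$
V(\ell,\phi)=-\operatorname{Re}\,[e^{-i\phi}f(\ell)]
$$

therefore has critical points at $\ell=0$ and $e^{i\phi_\pm}=\pm f(0)/|f(0)|$, with Hessians

$$
H=\pm|f(0)|\begin{pmatrix}1&-T\\-T&1\end{pmatrix}. \tag{17}
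$$

Thus $T$ measures the coupling between separation and phase. Real bound states have $T=0$.

**Proposition 2.** *For large $n$, every $T\in\mathcal T$ and either sign, Eq. (2) with $c=c_n(T)$ has a stationary solution*

$$
U=\sum_{j=1}^Ne^{i\theta_j}u_c(x-y_j)+O(\varepsilon)\quad\text{in }H^2,
$$

*with $y_{j+1}-y_j=d+o(1)$ and $\theta_{j+1}-\theta_j=\phi_\pm+o(1)$. The kernel of $L=S''(U)$ is spanned by $U'$ and $iU$. If $T>1$, then $L$ has exactly $2N-1$ negative directions.*

*Reduction to finitely many variables.* Let $q=(y_j,\theta_j)_{j=1}^N$, with $\ell_j=y_{j+1}-y_j-d\in[-1,1]$, and let $U^0=\sum_ju_j$. Let $\mathcal X$ be the span of the $2N$ derivatives $\partial_qU^0$, and let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal X^\perp$. We first show that $\Pi S''(U^0)\Pi$ has a uniformly bounded inverse on $\mathcal X^\perp$, and exactly $N$ negative directions.

Take cutoffs with $\sum_j\chi_j^2=1$, with $\chi_j=1$ for $|x-y_j|\le d/3$, and with derivatives $O(1/d)$. Up to an error $o(1)\|w\|^2$, the form $\langle S''(U^0)w,w\rangle$ is the sum of the shifted and rotated single-pulse forms at $c=0$, evaluated on $\chi_jw$. If $w\in\mathcal X^\perp$ is orthogonal to all $|u_j|^2u_j$, then each $\chi_jw$ satisfies the constraints of Proposition 1(i) up to $o(1)\|w\|$. The form is thus uniformly coercive on this subspace.

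A complement of this subspace in $\mathcal X^\perp$ is spanned by the $N$ functions $\Pi u_j=u_j+o(1)$. They satisfy $S''(U^0)\Pi u_j=-2|u_j|^2u_j+o(1)$. The form is therefore uniformly negative on their span, and its coupling to the first subspace is $o(1)$. This proves the claim.

Next, every term of the residual $S'(U^0)=\sum_j|u_j|^2u_j-|U^0|^2U^0$ contains two different pulses. By Eq. (12), the residual and its $q$-derivatives are $O(\varepsilon)$ in $L^2$. We apply the implicit function theorem to the system

$$
S'(U^0+\omega)=\mu\cdot\partial_qU^0,\qquad\langle\omega,\partial_qU^0\rangle=0. \tag{18}
$$

It yields a unique small solution $(\omega,\mu)\in H^2\times\mathbb R^{2N}$. This solution is smooth in $q$, and it is $O(\varepsilon)$ together with its first two derivatives.

Put $U=U^0+\omega$ and $W(q)=S(U)$. Since $\partial_qU=\partial_qU^0+O(\varepsilon)$, a critical point of $W$ has $\mu=0$ and gives an exact solution. By uniqueness, the construction commutes with translations and phase rotations. Hence $W$ depends only on the $\ell_j$ and on $\phi_j=\theta_{j+1}-\theta_j$.

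*The reduced action.* We have $W=S(U^0)+O(\varepsilon^2)$ in $C^2$. In the expansion of $|U^0|^4$, a term in which no pulse occurs more than twice splits into two products of different pulses. Its integral and its $q$-derivatives are $O(d\varepsilon^2)$. Using $A_cu_j=|u_j|^2u_j$ in the remaining terms, we get

$$
S(U^0)=NS(u_c)-\sum_{j<k}\langle A_cu_j,u_k\rangle+O(d\varepsilon^2).
$$

Pairs with $k>j+1$ contribute $O(\varepsilon^2)$. With Eq. (16) it follows that, in $C^2$,

$$
W=NS(u_c)+\varepsilon\Big[\sum_{j=1}^{N-1}V(\ell_j,\phi_j)+o(1)\Big].
$$

For $T\ne1$ the matrix (17) is invertible, so the critical point $(\ell_j,\phi_j)=(0,\phi_\pm)$ persists. At the resulting point, the Hessian with respect to $q$ is

$$
W''=\varepsilon\,[\Lambda\otimes H+o(1)]. \tag{19}
$$

Here $\Lambda$ is the matrix of the form $\sum_j(X_{j+1}-X_j)^2$ on $\mathbb R^N$. Its eigenvalues are $\Lambda_k=4\sin^2(k\pi/2N)$, $k=0,\dots,N-1$. The kernel of $W''$ consists exactly of the two symmetry directions.

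Let $E_1,\dots,E_{2N}$ be the derivatives $\partial_qU$ at the critical point. Differentiating Eq. (18) shows that $LE_i\in\mathcal X$, and we have $\langle LE_i,E_j\rangle=W''_{ij}$. The decomposition

$$
H^2=\operatorname{span}\{E_i\}\oplus\mathcal X^\perp \tag{20}
$$

is therefore orthogonal for the form of $L$. On the second summand, $L_\perp=\Pi L\Pi$ is uniformly invertible and has $N$ negative directions. For $T>1$ the matrix $H$ is indefinite, so $W''$ contributes $N-1$ more. This proves Proposition 2. ∎

### C. Stability of the bound states

Let $D=\operatorname{diag}(D_1,-D_2)$. For the upper sign in Eq. (17), the eigenvalues of $D^{-1}H$ are

$$
\nu_{1,2}=\frac{|f(0)|}{2D_1D_2}\left[D_2-D_1\pm\sqrt{(D_1+D_2)^2-4D_1D_2T^2}\right]. \tag{21}
$$

For the lower sign they are $-\nu_{1,2}$. By Proposition 1(ii), $\nu_1$ and $\nu_2$ are positive and distinct precisely in the nonempty window

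$$
1<T<T_*=\frac{D_1+D_2}{2\sqrt{D_1D_2}}. \tag{22}
$$

In this window $\nu_1/\nu_2$ is strictly monotone in $T$. Hence the set $\mathcal R$ of values of $T$ at which $\Lambda_k\nu_1=\Lambda_l\nu_2$ for some $k,l\ge1$ is finite. It is empty for $N=2$. We evaluate $T_*$ and $\mathcal R$ at $b_0$. The conditions below are open, so they persist for $b$ near $b_0$.

**Proposition 3.** *Let $n$ be sufficiently large.*

*(i) If $\mathcal T\subset(1,T_*)\setminus\mathcal R$, the states with phase $\phi_+$ satisfy Eqs. (4) and (5).*

*(ii) If $\mathcal T$ is disjoint from $[1,T_*]$, the states with either phase are exponentially unstable. So are the states with phase $\phi_-$ if $\mathcal T\subset(1,T_*)$.*

*Small eigenvalues.* We complexify the real system and write the eigenvalue problem as $(L+\lambda J)\Phi=0$. Let $\lambda=\sqrt\varepsilon\,s$, with $s$ in a fixed disk, and decompose $\Phi=\zeta\cdot E+\Phi_\perp$ according to Eq. (20). Projecting the equation with $\Pi$ and using a Neumann series gives

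$$
\Phi_\perp=-\lambda L_\perp^{-1}\Pi J(\zeta\cdot E)+O(\varepsilon|\zeta|). \tag{23}
$$

The remaining equations are obtained by pairing with the $E_i$, and they involve two matrices. The first is $\langle JE_i,E_j\rangle=O(d\varepsilon)$. This bound follows from $\langle u_c',u_c\rangle=0$ within one pulse, and from Eq. (12) for different pulses. The second is

$$
\langle L_\perp^{-1}\Pi JE_i,JE_j\rangle=(\mathbb 1\otimes D)_{ij}+o(1). \tag{24}
$$

Indeed, up to $o(1)$ the $JE_i$ are shifted and rotated copies of $iu'$ and $u$. The corresponding copies of $iL_-^{-1}u'$ and $L_+^{-1}u$ lie in $\mathcal X^\perp$ and solve $L_\perp g=\Pi JE_i$, both up to $o(1)$. Equation (24) then follows from the uniform bound on $L_\perp^{-1}$.

After division by $\varepsilon$, the eigenvalue problem is thus equivalent to

$$
\mathcal M(s)\zeta=0,\qquad\mathcal M(s)=\Lambda\otimes H+s^2\,\mathbb 1\otimes D+o(1). \tag{25}
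$$

The matrix $\mathcal M$ is analytic in $s$. It is Hermitian for imaginary $s$, being a Schur complement of the Hermitian operator $L+\lambda J$. The zeros of the limiting determinant satisfy $s^2=-\Lambda_k\nu$, where $\nu$ is an eigenvalue of $D^{-1}H$.

In each case of part (ii), some $\nu$ is negative or nonreal. The limiting determinant then has a zero with $\operatorname{Re}s>0$, which persists by Rouché's theorem. This proves (ii). For $T=0$ it reproduces the real eigenvalues found in Ref. [11].

In case (i), the zeros with $k\ge1$ are imaginary and simple. The function $\det\mathcal M$ is real on the imaginary axis and changes sign near each of them, so they persist on that axis. By Eqs. (19) and (23)–(25), the eigenfunction with $|\zeta|=1$ has the energy

$$
\langle L\Phi,\Phi\rangle=2\varepsilon|s|^2\,\big[\zeta^*(\mathbb 1\otimes D)\zeta+o(1)\big].
$$

Up to $o(1)$, $\zeta$ is the tensor product of an eigenvector of $\Lambda$ and one of $D^{-1}H$. The two eigenvectors of $D^{-1}H$ are real and $D$-orthogonal, so $D$ is negative on exactly one of them.

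We thus obtain $N-1$ distinct pairs of nonzero imaginary eigenvalues with negative energy. For each pair, $\Phi$ and its complex conjugate are $L$-orthogonal. They therefore span a real invariant plane on which $L$ is negative definite.

*Symmetry modes.* Let $e_1=-U'$ and $e_2=iU$. These are the sums of the $E_i$ belonging to the positions and to the phases, respectively. Since $\langle Je_k,e_l\rangle=0$, the equations $Lg_k=-Je_k$ are solvable, and $JLg_k=e_k$.

We decompose $g_k$ according to Eq. (20). By Eq. (24), the parts in $\mathcal X^\perp$ contribute $ND+o(1)$ to the matrix $\langle Lg_k,g_l\rangle$. The other parts solve $W''\zeta=O(d\varepsilon)$, and by Eq. (19) they contribute $O(d^2\varepsilon)$. Hence

$$
\langle Lg_k,g_l\rangle=-\langle Je_k,g_l\rangle=ND_{kl}+o(1). \tag{26}
$$

This matrix is invertible and has one negative direction.

*The remaining spectrum.* Let $Z$ be the sum of $\operatorname{span}\{e_1,e_2,g_1,g_2\}$ and the $N-1$ negative planes. The summands belong to different pairs of eigenvalues of $JL$. They are therefore mutually orthogonal, both for the form of $L$ and for the symplectic form $\langle J\cdot,\cdot\rangle$. The symplectic form is nondegenerate on each summand, by Eq. (26) and by the definiteness of $L$ on the planes.

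With $Y=\{h\in H^2:\langle Jh,Z\rangle=0\}$, we thus have $H^2=Z\oplus Y$. Both spaces are invariant under $e^{tJL}$, and they are $L$-orthogonal because $LZ\subset JZ$.

The space $Z$ contains $1+2(N-1)=2N-1$ negative directions of $L$. By Proposition 2 there are no others, so $L\ge0$ on $Y$. A null vector of the form in $Y$ would be $L$-orthogonal to both $Y$ and $Z$. It would then lie in $\ker L\subset Z$ and hence vanish. Since $L$ differs from the coercive form $A_c$ by a compact form, $L$ is coercive on $Y$.

The linear flow conserves $\langle Lh,h\rangle$, so it is bounded on $Y$. On each plane it is a rotation, and $e^{tJL}g_k=g_k+te_k$. This proves Eq. (4).

*Finite perturbations.* Equation (2) is locally well posed in $H^2$, because the nonlinearity is locally Lipschitz there, and solutions continue while their norm is bounded. As long as $w$ is near the orbit of $U$, Eq. (26) and the implicit function theorem allow us to write

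$$
w=e^{i\theta}(U+h)(x-y),\qquad\langle Jh,g_1\rangle=\langle Jh,g_2\rangle=0 .
$$

The remainder obeys

$$
\partial_th=JLh-\dot y\,(e_1-\partial_xh)-\dot\theta\,(e_2+ih)+O(\|h\|^2).
$$

Differentiating the two constraints gives $|\dot y|+|\dot\theta|\le C\|h\|$.

The projection $h_Z$ of $h$ onto $Z$ along $Y$ is given by pairings with smooth decaying functions. It therefore solves the linearized equation up to an element of $\ker L$ and an error $O(\|h\|^2)$. The linear flow on $Z/\ker L$ is bounded, and the constraints imply $\|h_Z\|\le C\operatorname{dist}(h_Z,\ker L)$. Consequently,

$$
\|h_Z(t)\|\le C\varrho+C\Big|\int_0^t\|h\|^2dt'\Big|.
$$

Conservation of $S$ and coercivity on $Y$ give

$$
\|h-h_Z\|^2\le C\big(\varrho^2+\|h_Z\|^2+\|h\|^3\big).
$$

A continuity argument applied to these two inequalities yields Eq. (5), with a larger $C$. This proves Proposition 3. ∎

*Proof of the Theorem.* Choose an interval $\mathcal T=[T_1,T_2]\subset(1,T_*)\setminus\mathcal R$ with $T_1<T_2$. By Eq. (14), $\sigma(T_1)>\sigma(T_2)>0$. Let $c>0$ be small. For each $n$ with $c_n(T_2)<c<c_n(T_1)$, the intermediate value theorem gives $T\in\mathcal T$ with $c_n(T)=c$. By Eq. (15), all these $n$ are of order $1/c$, and their number is

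$$
\frac{8ap^2\,[\sigma(T_1)-\sigma(T_2)]}{\pi c}+O(1).
$$

By Propositions 2 and 3, each of them yields a linearly stable $N$-pulse bound state with the given $c$. For different $n$, the separations differ by at least $\pi/(2p)-o(1)$, so the states are distinct. Negative $c$ is covered by the reflection $x\to-x$. There are thus at least $k/|c|$ such states for all small $c\ne0$, uniformly for $b$ near $b_0$.

In part (b), Eq. (3) gives a fixed $b=b_0\in[0,2)$, and $|c|$ is proportional to $\Delta$. In part (a), it gives $b\to0$ and $|c|\propto K^{-3/4}$ as $\kappa\to\infty$, so we take $b_0=0$. ∎

## IV. Conclusions

We have proved that the conservative NSE with 3OD and negative 4OD supports exact, linearly stable bound states of any number of pulses. The instability found in Refs. [9,11,12] does not extend to all bound states at any velocity other than $v_{\rm KH}$. In particular, if $\beta_3(\beta_3^2-3\beta_2\beta_4)\ne0$, part (a) of the Theorem applies with $1/v=0$. In that case 3OD yields linearly stable bound states at rest in the retarded frame.

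For the parameters of Ref. [5], where only short-lived two-pulse states were seen, stationary and linearly stable $N$-pulse states exist for every $\kappa>\kappa_{\rm osc}\approx1.260\ \mathrm{km^{-1}}$, at velocities close to $v_{\rm KH}$. Their separations and velocities are given by Eqs. (14) and (15), and their stability window by Eq. (22). The window is open because $D_1<D_2$, which we proved for all $0\le b<2$.

The analysis is restricted to widely separated pulses, and we have not made the minimal separation explicit. Linear stability holds for all propagation distances, whereas the nonlinear estimate covers distances of order $1/\varrho$. We do not claim nonlinear stability for all distances, since the modes of negative energy may grow slowly through nonlinear coupling to radiation.

## References

[1] J. P. Gordon, Opt. Lett. **8**, 596 (1983).

[2] M. Karlsson and A. Höök, Opt. Commun. **104**, 303 (1994).

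[3] F. Natali and A. Pastor, *The fourth-order dispersive nonlinear Schrödinger equation: orbital stability of a standing wave*, arXiv:1506.00023.

[4] V. I. Kruglov and J. D. Harvey, Phys. Rev. A **98**, 063811 (2018).

[5] O. Melchert and A. Demircan, *Numerical investigation of a family of solitary-wave solutions for the nonlinear Schrödinger equation perturbed by third-, and fourth-order dispersion*, arXiv:2404.10449.

[6] N. Akhmediev, A. Buryak, and M. Karlsson, Opt. Commun. **110**, 540 (1994).

[7] K. K. K. Tam, T. J. Alexander, A. Blanco-Redondo, and C. M. de Sterke, Phys. Rev. A **101**, 043822 (2020).

[8] K. A. Gorshkov and L. A. Ostrovsky, Physica D **3**, 428 (1981).

[9] A. V. Buryak and N. N. Akhmediev, Phys. Rev. E **51**, 3572 (1995).

[10] R. Bandara, A. Giraldo, N. G. R. Broderick, and B. Krauskopf, *Infinitely many multipulse solitons of different symmetry types in the nonlinear Schrödinger equation with quartic dispersion*, arXiv:2103.16053.

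[11] R. Parker and A. Aceves, *Multi-pulse solitary waves in a fourth-order nonlinear Schrödinger equation*, arXiv:2009.01647.

[12] Z. Deng *et al.*, *Internal dynamics and fission of pure-quartic soliton molecules*, arXiv:2505.17376.

[13] R. J. Decker, A. Demirkaya, T. J. Alexander, and P. G. Kevrekidis, *Bright fractional single and multi-solitons in a prototypical nonlinear Schrödinger paradigm: existence, stability and dynamics*, arXiv:2602.17175.

[14] R. J. Decker *et al.*, *Soliton interactions and bound states in the quartic Lugiato–Lefever equation*, arXiv:2612.12574.

[15] J. Widjaja *et al.*, Phys. Rev. A **104**, 043526 (2021).

[16] E. N. Tsoy and L. A. Suyunov, *Generic quartic solitons in optical media*, arXiv:2405.17848.

[17] T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D **195**, 263 (2004).

[18] M. Chugunova and D. Pelinovsky, Discrete Contin. Dyn. Syst. B **8**, 773 (2007).

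[19] D. Bonheure and R. Nascimento, *Waveguide solutions for a nonlinear Schrödinger equation with mixed dispersion*, in *Contributions to Nonlinear Elliptic Equations and Systems* (Birkhäuser, 2015), Theorem 1.1.

[20] E. Lenzmann and J. Sok, *A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order*, Int. Math. Res. Not. **2021**, 15040 (2021).
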